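\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}

\title{How many representations force a minimal asymptotic basis?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Nathanson proved in 1979 that an asymptotic basis of order $2$ contains a minimal one if every large $n$ has at least $C\log n$ representations, with $C$ large enough. They asked what happens in higher orders. We determine the critical exponent for every order $h\ge3$: it is $h-2$. A lower bound $n^{h-2}\exp((\log n)^{h/(h+1)})$ for the number of representations forces a minimal subbasis, while a lower bound $c_hn^{h-2}$ does not. We also count pairwise disjoint representations, and find that order $3$ differs from all other orders. For $h=3$ the threshold lies between $\exp((\log n)^{1/13})$ and $\exp((\log n)^{3/4})$. For $h\ge4$ it is at least a power of $n$.
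\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$ and $A\subseteq\N$, and let $hA$ be the set of sums of $h$ elements of $A$, not necessarily distinct. We call $A$ a \emph{basis of order $h$} if $hA$ contains all large integers; thus all bases in this paper are asymptotic bases. Such a basis is \emph{minimal} if no proper subset is a basis of order $h$. A \emph{representation} of $n$ is a tuple in $A^h$ with sum $n$. Let $r_h(A,n)$ be the number of representations of $n$. Let $f_h(A,n)$ be the largest number of \emph{pairwise disjoint} representations, meaning that no integer occurs in two of them.

Minimal bases exist in every order, but not every basis contains one (H\"artter \cite{H}, Nathanson \cite{N74}). Even Nathanson's bases built from binary digits can fail to be minimal, as Chen and Tang \cite{CT} showed. A basic problem of the subject is to decide which bases contain a minimal basis.

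\paragraph{Previous results.}
Erd\H os and Nathanson \cite{EN79} proved that a basis of order $2$ contains a minimal one if every large $n$ has at least $c\log n$ unordered representations, where $c>1/\log(4/3)$. They later showed that no fixed number of representations suffices \cite{EN89}. In 2026 D.~Larsen and M.~Larsen \cite{LL} showed that $\varepsilon\log n$ representations do not suffice for small $\varepsilon$; see also \cite{L}. So in order $2$ the threshold has order of magnitude $\log n$.

Erd\H os and Nathanson asked whether $C\log n$ representations suffice when $h\ge3$ (see \cite{EN88} and \cite[Section 3]{N23}; this is Erd\H os Problem 870). Different representations can now overlap, so the question can be put for either $r_h$ or $f_h$. Turturean \cite{T} recently gave a negative answer for the total number of representations. For every $h\ge3$ and every $C$ he constructed a basis with at least $C\log n$ representations and no minimal subbasis, working with sums of at most $h$ terms. For $h\ge3$ I know of no earlier counterexample beyond the logarithmic range, and of no growth condition on $r_h$ or $f_h$ that had been proved sufficient.

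\paragraph{New results.}
The first theorem shows that the threshold for $r_h$ is $n^{h-2+o(1)}$.

\begin{theorem}\label{thm1}
Let $h\ge3$.
\begin{enumerate}
\item[(a)] If $r_h(A,n)\ge n^{h-2}\exp\big((\log n)^{h/(h+1)}\big)$ for all large $n$, then $A$ contains a minimal basis of order $h$.
\item[(b)] There are $c_h>0$ and a set $A$, containing no minimal basis of order $h$, with $r_h(A,n)\ge c_hn^{h-2}$ for all large $n$.
\end{enumerate}
\end{theorem}

The second theorem answers the question of Erd\H os and Nathanson for disjoint representations, in every order $h\ge 3$.

\begin{theorem}\label{thm2}\leavevmode
\begin{enumerate}
\item[(a)] If $f_3(A,n)\ge\exp\big((\log n)^{3/4}\big)$ for all large $n$, then $A$ contains a minimal basis of order $3$.
\item[(b)] There is a set $A$, containing no minimal basis of order $3$, with $f_3(A,n)\ge\exp\big((\log n)^{1/13}\big)$ for all large $n$.
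\item[(c)] For each $h\ge4$ there are $c_h>0$ and a set $A$, containing no minimal basis of order $h$, with $f_h(A,n)\ge n^{c_h}$ for all large $n$.
\end{enumerate}
\end{theorem}

To complement (c), note that $f_h(A,n)\ge\varepsilon n$ suffices for any fixed $\varepsilon>0$. Indeed, by Green's arithmetic removal lemma \cite{G} in $\Z/(hn+1)\Z$, if $n$ has $o(n^{h-1})$ representations, then all of them can be destroyed by deleting $o(n)$ integers. So $f_h\ge\varepsilon n$ implies $r_h\gg_\varepsilon n^{h-1}$, and Theorem~\ref{thm1}(a) applies. The number of disjoint representations needed to force a minimal subbasis is therefore
\[
\Theta(\log n)\quad(h=2),\qquad \exp\big((\log n)^{\Theta(1)}\big)=n^{o(1)}\quad(h=3),\qquad n^{\Theta(1)}\quad(h\ge4).
\]

\paragraph{Methods.}
As in \cite{EN79}, we make an element $a$ indispensable by destroying all representations of a large integer that do not use $a$. The difficulty is to keep every other integer represented. We do this by imposing many random conditions on fractional parts, and allowing each integer to ignore a few of them. This tolerance of errors is in the spirit of Ruzsa's niveau sets \cite{R}.

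The counterexamples use an idea from \cite{EN89,LL}: integers whose representations are fully prescribed force structure on every subbasis. Residue classes are also used to fill out a basis in \cite{T}. Theorem~\ref{thm2}(b) uses the Kelley--Meka method, in the form given by Bloom and Sisask \cite{BS}. The other proofs are elementary.

Throughout, $h\ge3$ is fixed and constants may depend on $h$. Auxiliary notation is reset in Sections~\ref{sec:lemmas} and~\ref{sec:examples}.

\section{Avoiding a prescribed sum}

Put $\T=\mathbb R/\Z$, $\eta=1/(100h)$ and $I=(-\eta,\eta)\subset\T$. Fix $\gamma$ with
\begin{equation}\label{eq:gamma}
\tfrac12<\gamma<\tfrac h{h+1},\qquad \gamma^{h+1}>1-\gamma .
\end{equation}
This is possible because $(h/(h+1))^{h+1}\ge(3/4)^4>1/(h+1)$. Write $\lambda(n)=(\log n)^\gamma$.

\begin{lemma}\label{lem:equi}
For $r\ge1$ and $0<\varepsilon<1/2$ there are $K\geq1$ and $c,C>0$ with the following property. Let $X\subset\Z^r$ be finite and nonempty. Suppose that, for each nonzero integer vector $k\in[-K,K]^r$, no value of $k\cdot x$ is taken by more than $|X|/L$ points of $X$. Then for all $\theta\in\T$ outside a set of measure at most $C/L$, every translate of $(-\varepsilon,\varepsilon)^r$ in $\T^r$ contains $\theta x$ for at least $c|X|$ points $x\in X$.
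\end{lemma}

\begin{proof}
Choose a real trigonometric polynomial $\psi\le1_{(-\varepsilon,\varepsilon)^r}$ with positive integral $2c$, and let $[-K,K]^r$ contain its frequencies. Put $S_k(\theta)=|X|^{-1}\sum_{x\in X}e^{2\pi i\theta k\cdot x}$. For nonzero $k\in[-K,K]^r$, orthogonality gives $\int_\T|S_k|^2\le1/L$. So outside a set of measure $O(1/L)$ we have $\sum_{k\ne0}|\widehat\psi(k)||S_k(\theta)|\le c$. For such $\theta$ and any $\beta\in\T^r$, the average of $\psi(\theta x-\beta)$ over $X$ is at least $c$.
\end{proof}

From now on $K$ is the constant for $r=h-1$ and $\varepsilon=\eta$. Let $\cR\subset\N^h$ be a nonempty family of tuples, all with the same sum. We call $\cR$ \emph{$L$-spread} in either of the following situations.
\begin{itemize}
\item \emph{Generic type.} For every nonzero integer vector $k\in[-K,K]^h$ with at least one zero coordinate, no value of $k\cdot x$ is taken by more than $|\cR|/L$ members.
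\item \emph{Type $\alpha$}, allowed only when $h=3$. Here $\alpha\in\Z^3$ is primitive, $\alpha_1+\alpha_2+\alpha_3=0$ and $0<|\alpha_i|\le2K$. We require that $|\cR|\ge L$ and $\cR\subset x^0+\Z\alpha$ for some $x^0\in\Z^3$.
\end{itemize}
There are finitely many types, and we regard each spread family as having a specified type. A subfamily of proportion $\beta$ is $\beta L$-spread of the same type. In each type, a given coordinate takes a given value for at most $|\cR|/L$ members.

To each type we attach a list of at most $2h$ open \emph{boxes} $O=O_1\times\dots\times O_h\subset\T^h$.
\begin{itemize}
\item The generic type has $h$ boxes. In each, one factor is $\T$ and the others are $I$.
\item Type $\alpha$ has three boxes in which one factor is $I$ and the others are $\T$. It also has one box for each pair $\{i,j\}$ of distinct positions, with third factor $\T$, such that
\begin{equation}\label{eq:gadget}
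\{\alpha_jy-\alpha_iz:y\in O_i,\ z\in O_j\}=\T,\qquad O_i+O_j\text{ misses an arc of length }\tfrac18 .
\end{equation}
\end{itemize}
To obtain \eqref{eq:gadget} when $|\alpha_j|\ge2$, take $O_i=(-0.3,0.3)$ and $O_j=(-0.1,0.1)$. The case $|\alpha_i|\ge2$ is symmetric. Otherwise $\alpha_i=\alpha_j=\pm1$, because the third coordinate is nonzero. Then take
\[
O_i=O_j=\{0,\tfrac16,\tfrac36\}+(-0.05,0.05).
\]
This works because the differences of $\{0,1,3\}$ cover $\Z/6\Z$, while its pairwise sums miss $5$.

\begin{lemma}\label{lem:boxes}
There are $c\in(0,1)$ and $C>0$ such that every $L$-spread family $\cR$ has an exceptional set in $\T$, of measure at most $C/L$, with the following property. If $\theta$ is not exceptional, then every translate of every box of the type of $\cR$ contains $\theta x$ for at least $c|\cR|$ members $x\in\cR$.
\end{lemma}

\begin{proof}
For the generic type, apply Lemma~\ref{lem:equi} to each of the $h$ projections that forget one coordinate. These are injective on $\cR$.

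For type $\alpha$, every translate of every box meets the circle $\{\phi\alpha:\phi\in\T\}$. For the first three boxes this holds because $\alpha_i\ne0$. For the others, note that $\alpha_i$ and $\alpha_j$ are coprime. Hence $\{(\phi\alpha_i,\phi\alpha_j):\phi\in\T\}$ is the kernel of $(y,z)\mapsto\alpha_jy-\alpha_iz$, and \eqref{eq:gadget} applies. By compactness there is $\varepsilon>0$ such that $\{\phi:\phi\alpha\in O+\beta\}$ contains an arc of length $2\varepsilon$, for each box $O$ and each $\beta\in\T^3$. Write the members of $\cR$ as $x=x^0+s\alpha$. Then $\theta x\in O+\beta$ if and only if $(\theta s)\alpha\in O+\beta-\theta x^0$. Apply Lemma~\ref{lem:equi} with $r=1$ to the set of parameters $s$, which has at least $L$ elements.
\end{proof}

Call a tuple $x\in\N^h$ \emph{$v$-safe} if $v\notin h\{x_1,\dots,x_h\}$. The next proposition is the main step. It says that spread families of safe tuples can be thinned so that all their entries together still fail to represent $v$.

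\begin{proposition}\label{prop:avoid}
For each integer $w\ge2$ there is $v_0>w$ with the following property. Let $v\ge v_0$ and $1\le t\le h$ be integers. Let $\mathcal N$ be a set of integers greater than $w$. For each $n\in\mathcal N$ let $\cR_n$ be an $e^{5\lambda(n)}$-spread family of tuples with sum $n$. If $t=h$, assume that all these tuples are $v$-safe. Then there are subfamilies $\cR_n'\subseteq\cR_n$ with $|\cR'_n|\ge e^{-\lambda(n)}|\cR_n|$ such that $v\notin tB$, where
\[
B=\{0,1,\dots,w\}\cup\{x_i:\ n\in\mathcal N,\ x\in\cR_n',\ 1\le i\le h\}.
\]
\end{proposition}

\begin{proof}
Asymptotic notation refers to $v\to\infty$, uniformly in the families. Put
\[
\ell=\log v,\qquad \ell_j=(\ell/2)^{\gamma^j},\qquad U_j=e^{\ell_j}\qquad(0\le j\le h).
\]
For large $v$ we have $\sqrt v=U_0>U_1>\dots>U_h>w$. Also $n>U_j$ implies $e^{\lambda(n)}>U_{j+1}$.

If $n\le U_{h-1}$, keep all of $\cR_n$. If $\lambda(n)>\ell$, discard the members having an entry at most $v$; their proportion is at most $h(v+1)v^{-5}\le1/2$. Call the remaining $n\in\mathcal N$ \emph{active}. They satisfy $\ell_h<\lambda(n)\le\ell$, and hence $\log n\le\ell^2$.

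\medskip\noindent\emph{Step 1: colours.}
Let $n$ be active and $x\in\cR_n$. If $t<h$, the colour of $x$ is the type of $\cR_n$. If $t=h$, the $h^h$ integers $x_{i_1}+\dots+x_{i_h}-v$ are nonzero, and their product has $O(\ell^2)$ prime factors. Choose a prime $p\le\ell^3$ dividing none of them. The colour of $x$ then consists of the type, the prime $p$, and the vector $x\bmod p$.

There are $\ell^{O(1)}$ colours in all. Replace each active family by its largest colour class, and call that colour $\kappa(n)$.

\medskip\noindent\emph{Step 2: random thinning.}
With $c,C$ from Lemma~\ref{lem:boxes}, put $d=\lfloor\ell_h/(2h\log(1/c))\rfloor$. For each $j=0,\dots,h-1$ we perform $d$ \emph{rounds of level $j$}. In such a round we make the following choices, independently of each other and of all other rounds:
\begin{itemize}
\item a number $\theta$, uniform in $[0,\eta/U_{j+1}]$;
\item for each colour $\kappa$, a uniformly random box of its type, and a uniformly random translate $O^\kappa$ of that box.
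\end{itemize}
Then consider each active $n>U_j$. If $\theta$ is exceptional for the current family of $n$, we say that $n$ \emph{skips} the round, and leave its family unchanged. Otherwise we keep only the members $x$ with $\theta x\in O^{\kappa(n)}$. Let $\cR'_n$ be the final family.

The proportion of $\cR_n$ surviving Steps 1 and 2 is at least $\ell^{-O(1)}c^{hd}\ge e^{-\ell_h}\ge e^{-\lambda(n)}$. In particular the current family is always $e^{4\lambda(n)}$-spread. Conditional on the past, $n$ therefore skips a given round of level $j$ with probability at most
\[
C\eta^{-1}U_{j+1}e^{-4\lambda(n)}\le e^{-2\lambda(n)}.
\]
Put $b=\lceil2\ell^{(1-\gamma)/\gamma}\rceil$, so that $b\lambda(n)\ge2\log n$ for active $n$. The probability that $n$ skips at least $b$ rounds is at most
\[
\big(hd\,e^{-2\lambda(n)}\big)^b\le e^{-b\lambda(n)}\le n^{-2}.
\]
Summing over $n>U_{h-1}$, we find that with probability $1-o(1)$,
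\begin{equation}\label{eq:skip}
\text{every active $n$ skips fewer than $b$ rounds.}
\end{equation}
By \eqref{eq:gamma} we have $(1-\gamma)/\gamma<\gamma^h$, so $b=o(d)$.

\medskip\noindent\emph{Step 3: patterns.}
A \emph{pattern} is a list $(\kappa_1,i_1),\dots,(\kappa_s,i_s)$ of colours and positions, with $1\le s\le h$, in which no colour occurs $h$ times. A round \emph{excludes} this pattern if
\begin{equation}\label{eq:exclude}
\theta v\notin O^{\kappa_1}_{i_1}+\dots+O^{\kappa_s}_{i_s}+[0,h\eta].
\end{equation}
Each colour uses at most $h-1$ positions. So it has a box whose factors in those positions all equal $I$, unless it has type $\alpha$ and uses two distinct positions. In that event $h=3$, each of the two positions is used once, and there is only one such colour; for it we use the box in \eqref{eq:gadget}.

With probability at least $(2h)^{-h}$, all colours in the pattern receive the boxes just described. The right side of \eqref{eq:exclude} then misses an arc of length at least $1/8-3h\eta>1/20$. The random translations shift this arc by a uniform element of $\T$, independent of $\theta$. So each round excludes the pattern with probability at least $c_1=(2h)^{-h}/20$, independently of the other rounds. There are $\ell^{O(1)}$ patterns. By Chernoff's inequality, with probability $1-o(1)$,
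\begin{equation}\label{eq:many}
\text{every pattern is excluded by at least $c_1d/2$ rounds of each level.}
\end{equation}
Fix an outcome satisfying \eqref{eq:skip} and \eqref{eq:many}.

\medskip\noindent\emph{Step 4: $v$ is not represented.}
Suppose $v=y_1+\dots+y_t$ with all $y_r\in B$. If $y_r\le w$, put $n_r=y_r$. Otherwise choose $n_r$ and $i_r$ such that $y_r$ is entry $i_r$ of a member of $\cR'_{n_r}$. In both cases $y_r\le n_r$.

Some $n_r$ is at least $v/h>U_0$. Hence one of the $h$ intervals $(U_{j+1},U_j]$ contains no $n_r$. Fix this $j$, and reorder so that $n_1,\dots,n_s>U_j$ and $n_{s+1},\dots,n_t\le U_{j+1}$, where $s\ge1$. The integers $n_1,\dots,n_s$ are active, because their final families have entries at most $v$.

If $s=h$ and all the colours $\kappa(n_r)$ are equal, then Step 1 gives $y_1+\dots+y_h\not\equiv v\pmod p$, which is false. So $(\kappa(n_r),i_r)_{r\le s}$ is a pattern. Since $hb<c_1d/2$, some round of level $j$ excludes this pattern and is skipped by none of $n_1,\dots,n_s$. In that round $\theta y_r\in O^{\kappa(n_r)}_{i_r}$ for $r\le s$, and $\theta y_r\in[0,\eta]$ for $r>s$. This contradicts \eqref{eq:exclude}.
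\end{proof}

\section{The sufficient conditions}

\begin{lemma}\label{lem:iterate}
Let $A$ be a basis of order $h$. Suppose that, whenever $A'\subseteq A$ with $A\setminus A'$ finite and $a\in A'$, there are arbitrarily large $u$ for which some $A''\subseteq A'$ satisfies
\[
hA''=hA',\qquad u\notin h(A''\setminus\{a\}).
\]
Then $A$ contains a minimal basis of order $h$.
\end{lemma}

\begin{proof}
Adding to $A''$ all elements of $A'$ greater than $u$ preserves both properties. So we may assume that $A\setminus A''$ is finite. Let $a_1,a_2,\dots$ list each element of $A$ infinitely often, and put $A_0=A$. If $a_i\in A_{i-1}$, obtain $A_i$ by applying the hypothesis to $A_{i-1}$ and $a_i$, with some $u_i>i$. Otherwise put $A_i=A_{i-1}$.

Let $D=\bigcap_iA_i$. For each $n$ the sets $A_i\cap[0,n]$ stabilise, so $hD=hA$. For $a\in D$, the set $h(D\setminus\{a\})$ misses $u_i$ whenever $a_i=a$. So $D$ is minimal.
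\end{proof}

In both proofs below, $A'$ and $a$ are as in Lemma~\ref{lem:iterate}, and
\[
G(n)=\exp\big((\log n)^{h/(h+1)}\big),\qquad L(n)=e^{(h+5)\lambda(n)}.
\]
Every fixed power of $L(n)$ is $o(G(n))$. Starting from $L(n)$-spread families, we can apply Proposition~\ref{prop:avoid} up to $h+1$ times in succession. Each application preserves the conclusions of the earlier ones.

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
If $k\neq0$ has a zero coordinate, then it is linearly independent of $(1,\dots,1)$. Hence
\begin{equation}\label{eq:hyperplane}
\text{$k\cdot x$ takes any given value on at most $(n+1)^{h-2}$ representations $x$ of $n$.}
\end{equation}
In particular $r_h(A',n)=r_h(A,n)-O_{A'}(n^{h-2})$. Suppose $u\ne n$ and a representation $x$ of $n$ is not $u$-safe. Then $x_{i_1}+\dots+x_{i_h}=u$ for some list of positions that omits a position. By \eqref{eq:hyperplane} there are at most $h^h(n+1)^{h-2}$ such $x$. Using \eqref{eq:hyperplane} once more, we obtain $w\ge\max(a,2)$ with the following property: for all $n>w$ and all $u\ne n$, the $u$-safe representations of $n$ by $A'$ form an $L(n)$-spread family of generic type.

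Take $v_0$ from Proposition~\ref{prop:avoid}. Choose any $b\in A'$ with $b\ge v_0$, and put $u=a+(h-1)b$. Apply the proposition to the families of $u$-safe representations, with $\mathcal N=\{n>w:n\ne u\}$, successively for
\[
(v,t)=(u-ib,\ h-i),\qquad i=0,1,\dots,h-2 .
\]
Let $A''$ consist of $A'\cap[0,w]$, the element $b$, and all entries of the final families. Then $hA''=hA'$. A representation of $u$ by $A''$ cannot contain exactly $i$ copies of $b$ for any $i\le h-2$. So it contains at least $h-1$ copies, and its remaining entry is $a$. Lemma~\ref{lem:iterate} finishes the proof.
\end{proof}

For disjoint representations there is a new obstacle: all representations of some $n\neq u$ might be unsafe for $u$. When $h=3$, a counting argument shows that this is rare.

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Here $h=3$. Put $Q(n)=\lceil L(n)^2\rceil$. Deleting one element of $A$ lowers $f_3$ by at most one. So we can fix $w\ge\max(a,2)$ such that $f_3(A',n)\ge G(n)/2>3Q(n)+1$ for all $n>w$. Take $v_0$ from Proposition~\ref{prop:avoid}.

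Call $u$ \emph{bad} if some $n>w$ with $n\ne u$ does not have $Q(n)$ pairwise disjoint $u$-safe representations by $A'$. Put $S(N)=|2A'\cap[0,N]|$.

\medskip\noindent\emph{There are $o(S(N))$ bad integers $u\le N$.}
Let $u$ be bad, with witness $n$. The entries of a maximal disjoint family of $u$-safe representations of $n$ form a set $V$. It has at most $3Q(n)$ elements and meets every $u$-safe representation of $n$. At least $G(n)/2-3Q(n)-1>0$ pairwise disjoint representations of $n$ avoid $V\cup\{u/3\}$. Each of them is unsafe, so it can be ordered as $(x,y,z)$ with $2x+y=u$. In particular $n\ge u/2$.

Fix one such $(x,y,z)$, and suppose $x'+y'=x+y$ with $x',y'\in A'$. If the representation $(x',y',z)$ is safe, then $x'\in V$ or $y'\in V$. If it is unsafe, then it satisfies one of the nine equations $2x_i+x_j=u$. The equation $3z=u$ does not hold, and each of the other eight determines $x'$. Hence $r_2(A',x+y)\le6Q(n)+8$, and
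\[
\sum_{\substack{x,y\in A'\\2x+y=u}}\frac1{r_2(A',x+y)}\ \ge\ \frac{G(n)/2-3Q(n)-1}{6Q(n)+8}.
\]
The right side tends to infinity with $u$. The sum of the left side over all $u\le N$ is at most $S(N)$. This proves the claim.

\medskip\noindent\emph{Choice of $u$.}
Call $u$ a \emph{candidate} if $u=a+b+b'$ for some $b,b'\in A'$ with $b\ge v_0$, $b'\ge b+v_0$ and $u\ne3b$. Let $\Gamma(N)$ count the candidates up to $N$, and let $A'(N)=|A'\cap[0,N]|$. In this paragraph constants may depend on $A'$, $a$ and $v_0$. Fixing $b$ shows that $\Gamma(N)\ge A'(N)-O(1)$. Only $O(A'(N))$ elements of $(a+2A')\cap[0,N]$ fail to be candidates. Therefore $S(N)=O(\Gamma(N))$, and infinitely many candidates are not bad. Let $u=a+b+b'$ be one of them.

\medskip\noindent\emph{Spread families.}
For each $n>w$ with $n\ne u$, take $Q(n)$ pairwise disjoint $u$-safe representations. Suppose they are not $L(n)$-spread of generic type. Then more than $L(n)$ of them share a value of $k\cdot x$, for some nonzero $k\in[-K,K]^3$ with a zero coordinate. These lie on a line with direction $(k_2-k_3,k_3-k_1,k_1-k_2)$. A primitive direction vector $\alpha$ has $|\alpha_i|\le2K$, and disjointness gives $\alpha_i\ne0$. So they form an $L(n)$-spread family of type $\alpha$. In either case we have an $L(n)$-spread family of $u$-safe representations of $n$.

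Apply Proposition~\ref{prop:avoid} successively for
\[
(v,t)=(u,3),\quad(u-b,2),\quad(u-b',2),\quad(u-2b,1).
\]
All four values of $v$ are at least $v_0$. Let $A''$ consist of $A'\cap[0,w]$, the elements $b$ and $b'$, and all entries of the final families. Then $3A''=3A'$. Since $2b'>u$ and $3b\ne u$, the four applications exclude every representation of $u$ that does not contain both $b$ and $b'$. A representation containing both has third entry $a$. Lemma~\ref{lem:iterate} finishes the proof.
\end{proof}

\section{Two lemmas for the counterexamples}\label{sec:lemmas}

Let $0\in R\subseteq\Z/m\Z$. Let $E\subseteq R\setminus\{0\}$ be an $h$-element set with sum $\tau$, and let $\rho\in\Z/m\Z$. We call $E$ \emph{$\rho$-isolated} if every other multiset of $h$ elements of $R$ with sum $\tau$ or $\rho$ is disjoint from $E$. We call $E$ \emph{isolated} if it is $\tau$-isolated. Every $\rho$-isolated set is isolated.

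\begin{lemma}\label{lem:residues}
There are a prime $m$ and a set $R\subseteq\Z/m\Z$ containing $0$ such that, for all $\tau,\rho\in\Z/m\Z$, there are two disjoint $\rho$-isolated sets with sum $\tau$.
\end{lemma}

\begin{proof}
Fix $\alpha$ with $1/h<\alpha<2/(2h-1)$. Let $m$ be a large prime and $M=\lfloor m^\alpha\rfloor$. Then for some fixed $\varepsilon>0$,
\begin{equation}\label{eq:petal}
M^{2h-1}m^{-2}\le m^{-\varepsilon},\qquad M^{h-1}m^{-1}\le m^{-\varepsilon}.
\end{equation}
Let $g_0=0$, let $g_1,\dots,g_M$ be independent uniform residues, and put $R=\{g_0,\dots,g_M\}$. With probability $1-o(1)$ the $g_i$ are distinct. By the sum of a multiset of indices we mean the sum of the corresponding $g_i$.

Given $\tau$ and $\rho$, call an index $i\ge1$ \emph{shared} if it belongs to two different multisets of $h$ indices, each with sum in $\{\tau,\rho\}$. We claim that, with probability $1-o(1)$, every pair $(\tau,\rho)$ has at most $K_0$ shared indices, for a constant $K_0$.

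For a shared $i$, let $W_i$ be the set of nonzero indices in two such multisets, so that $i\in W_i$ and $|W_i|\le2h-1$. Fix an integer $K_1>(2h+2)/\varepsilon$. The sunflower lemma \cite{ER} says that a sufficiently large family of sets of bounded size contains any prescribed number of sets whose pairwise intersections are all equal. So if there are sufficiently many shared indices, then $K_1+2h$ of the sets $W_i$ consist of a common kernel and pairwise disjoint petals. For at least $K_1$ of them, $i$ lies in the petal.

Fix such a configuration of $K_1$ pairs of multisets, with their prescribed sums, and condition on the variables in the kernel. A petal with $p$ indices must satisfy two linear equations, both of which involve $g_i$. If the two linear forms in the petal variables are independent, this has probability $m^{-2}$. If they are dependent, then each involves all $p$ variables. Since the two multisets differ, this forces $p\le h-1$, and the probability is at most $m^{-1}$. Given the kernel, there are $O(M^p)$ choices for a petal and its two multisets. By \eqref{eq:petal}, the expected number of configurations, over all $\tau$ and $\rho$, is $O(m^2M^{2h}m^{-\varepsilon K_1})=o(1)$. This proves the claim.

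Next fix an integer $K_2>2/(h\alpha-1)$, and split $\{1,\dots,M\}$ into $K_0+K_2+2$ nearly equal groups. The sums of distinct $h$-subsets of a group are uniform and pairwise independent. By Chebyshev's inequality, a group has no $h$-subset with sum $\tau$ with probability $O(m^{1-h\alpha})$. So the probability that $K_2$ groups fail in this way is $O(m^{-2})$. Thus, with probability $1-o(1)$, every $\tau$ is the sum of each of $K_0+2$ disjoint $h$-sets of nonzero indices. For any $\rho$, two of these sets contain no shared index, and they give the required $\rho$-isolated sets.
\end{proof}

The second lemma is needed only for Theorem~\ref{thm2}(b). It is a direct consequence of the work of Kelley and Meka, as extended by Bloom and Sisask.

\begin{lemma}\label{lem:AP}
There is an absolute constant $C$ with the following property. Let $L\ge3$ and $M$ be integers with $\log M\ge C(\log L)^{12}$. If $X,Y\subseteq\{1,\dots,M\}$ each have at least $M/(2L)$ elements, then $X+Y$ contains a nonconstant arithmetic progression with $L$ terms.
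\end{lemma}

\begin{proof}
We recall standard facts; see \cite[Appendix]{BS}. A Bohr set of rank $d$ in a finite abelian group $G$ is a set $B=\{x:|1-\chi(x)|\le\nu\text{ for all }\chi\in\Gamma\}$, where $\Gamma$ is a set of $d$ characters. Replacing $\nu$ by $\rho\nu$ gives $B_\rho$. We have $B_\rho+B_{\rho'}\subseteq B_{\rho+\rho'}$, and $|B_\rho|\ge(\rho/4)^d|B|$ for $0<\rho<1$. If $B$ is regular, then $|B_{1-\kappa}|\ge(1-100d\kappa)|B|$ for $0\le\kappa\le1/(100d)$. Write $\mu_S=1_S/|S|$, and let $*$ be convolution with respect to counting measure.

We use the following case of \cite[Theorem 5]{BS} (there take $k=1$, $\epsilon=1/8$, and $\delta$ a small absolute constant). Let $Z\subseteq G$ have density $\alpha>0$, and let $p\ge1$. Then there are regular Bohr sets $B$ and $B'=B_\rho$ of rank $d\ll p^4\log^5(2/\alpha)$, and a set $Z'\subseteq B$ contained in a translate of $Z$, such that
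\[
|B|\ge\exp\big(-O(p^5\log(2p/\alpha)\log^6(2/\alpha))\big)|G|,\qquad \frac\alpha d\ll\rho\le\frac\alpha{800d},\qquad |Z'|\ge\frac\alpha2|B|,
\]
and such that $\Phi=(\mu_{Z'}-\mu_B)*(\mu_{Z'}-\mu_B)$ satisfies
\begin{equation}\label{eq:BS}
\frac1{|B'|}\sum_{y\in B'}|\Phi(y)|^p\le(8|B|)^{-p}.
\end{equation}

By averaging, some set $Z=X\cap(Y+z)$ has at least $M/(8L^2)$ elements. It suffices to find a progression in $Z+Z$. Take a prime $P\in(4M,8M]$ and $G=\Z/P\Z$. Apply the statement above, with $\alpha\ge1/(64L^2)$ and $p=\lceil\log(4L)\rceil$.

We have $|B\setminus B_{1-\rho}|\le|Z'|/4$. So $\mu_{Z'}*\mu_B(y)\ge3/(4|B|)$ for all $y\in B'$. Also $\mu_B*\mu_B\le1/|B|$. Hence $\Phi(y)\le-1/(2|B|)$ for $y\in B'\setminus(Z'+Z')$. By \eqref{eq:BS} there are at most $4^{-p}|B'|\le|B'|/(4L)$ such $y$.

Put $\kappa=1/(200d)$. Then $|B'_{1-\kappa}|\ge|B'|/2$, and $|B'_{\kappa/L}|\ge\exp(-O(\log^{12}L))P>1$ if $C$ is large. Choose a nonzero $e\in B'_{\kappa/L}$. For each $y\in B'_{1-\kappa}$, the progression $y,y+e,\dots,y+(L-1)e$ lies in $B'$. At most $|B'|/4$ of these progressions leave $Z'+Z'$. So $Z+Z$ contains a nonconstant $L$-term progression modulo $P$. Since $Z+Z\subseteq[2,2M]$ and $P>4M$, it is a progression of integers.
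\end{proof}

\section{The counterexamples}\label{sec:examples}

One construction proves the three remaining statements. It has a parameter $t$, and we put $j=h-t$.
\begin{center}
\begin{tabular}{llll}
Case I: & $h\ge3$, & $t=1$, & for Theorem~\ref{thm1}(b);\\
Case II: & $h\ge4$, & $t=2$, & for Theorem~\ref{thm2}(c);\\
Case III: & $h=3$, & $t=2$, & for Theorem~\ref{thm2}(b).
\end{tabular}
\end{center}
The set $A$ will contain a sparse set of \emph{special} elements. Certain \emph{critical} integers will be representable only by $t$ special elements and $j$ ordinary ones. So every subbasis must contain special elements, and its ordinary elements must have many $j$-fold sums. These sums will make any one special element redundant.

\subsection{Parameters}

Fix $m$ and $R$ from Lemma~\ref{lem:residues}. All residues are modulo $m$. Let $F_1,F_2,\dots$ run periodically, with period $\omega$, through all $j$-element subsets of isolated sets. Let $\sigma_k$ be the sum of $F_k$.

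The set $F_k$ is the only multiset of $j$ elements of $R$ with sum $\sigma_k$. Otherwise we could substitute another one for $F_k$ inside an isolated set, contradicting isolation. It follows that
\begin{equation}\label{eq:zeros}
\text{a multiset of $h$ elements of $R$ with sum $\sigma_k$ contains at most $t$ zeros.}
\end{equation}
Fix two disjoint isolated sets $E_k,E_k'$ with sum $\sigma_k$. Let $Y_k$ be the set of nonzero residues occurring in some multiset of $h$ elements of $R$ with sum $\sigma_k$.

Put $H=10h$ and $\delta=1/(10h^2)$. Define scales by
\[
\ell_1=2m,\qquad
N_k=\begin{cases}200h^3\ell_k&\text{in Case I},\\ \ell_k^4&\text{in Cases II and III},\end{cases}
\qquad \ell_{k+1}=H^3N_k,\qquad \mu_k=\ell_{k-\omega-2}.
\]
For large $k$ we have $\mu_k\gg N_k$ in Case I, and $\log\mu_k\gg\log N_k$ in all cases.

At stage $k$ we use $b_k$ sequences $T_1,\dots,T_{b_k}$, each of length $g_k$:
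\begin{center}
\begin{tabular}{llll}
Case I: & $b_k=1$, & $g_k=1$, & $T_1=(0)$;\\
Case II: & $b_k=1$, & $g_k=\mu_k$, & $T_1=(0,\dots,0)$;\\
Case III: & $b_k=\lfloor\sqrt{\mu_k}\rfloor$, & $g_k=\lceil\exp(2(\log N_k)^{1/13})\rceil$, & $T_i=(0,im,\dots,(g_k-1)im)$.
\end{tabular}
\end{center}
We drop the subscript $k$ from $\ell,N,\mu,b,g$ when it is clear, and put $q=10h\ell b$. For large $k$, all terms of the $T_i$ lie in $[0,\mu]$, and
\begin{equation}\label{eq:sizes}
20h\ell\le(gb+1)q\le\delta N .
\end{equation}

\subsection{Construction}

Start with the set of all positive integers whose residue lies in $R\setminus\{0\}$. Modify it successively at stages $k\ge k_0$, where $k_0$ is large. Stage $k$ changes only the interval $(\ell_k,HN_k]$. These intervals are disjoint, and $A$ denotes the final set.

At stage $k$ the set $A\cap[1,\ell]$ is already known. Let $J_k$ be the set of integers $s\equiv\sigma_k$ such that
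\begin{equation}\label{eq:J}
A\cap[1,\ell]\text{ contains every integer within $4h\mu$ of $s/j$ whose residue lies in }F_k .
\end{equation}
Then $J_k\subseteq[0,j\ell]$. Also $J_k\ne\emptyset$, because the interval $(\ell/H^2,\ell]$ is never modified. Put
\[
w_i=N+3h\ell i\quad(1\le i\le b),\qquad C_k=\bigcup_{i=1}^b(w_i+J_k).
\]
The elements of $C_k$ are the critical integers. Let $v_1,\dots,v_{gb}$ list, with multiplicity, the numbers $w_i-\xi$, where $1\le i\le b$ and $\xi$ is a term of $T_i$. All these numbers and all critical integers lie in $[N,N+q/2]$. Stage $k$ consists of three changes.

\begin{enumerate}
\item Delete the integers in $[N/h,(1+\delta)N]$ with residue in $E_k$.
\item Write $E'_k=\{e_1,\dots,e_h\}$. Delete the integers in $(\ell,HN]$ with residue in $Y_k\setminus E_k$, except for the following \emph{retained} integers:
\begin{itemize}
\item those $x$ with residue in $\{e_1,\dots,e_{h-1}\}$ and $|x-N/h|\le\mu$;
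\item those $x\equiv e_h$ with $|x-N/h|\le3\delta N$ for which $x+(h-1)N/h$ is at distance more than $h\mu$ from $C_k$.
\end{itemize}
\item Add a set $P_k$ of special elements. If $t=1$, let $P_k=\{v_1\}$. If $t=2$, let $P_k$ consist of the $2gb$ distinct integers
\[
y_r=N/2+rq,\qquad z_r=v_r-y_r\qquad(1\le r\le gb).
\]
\end{enumerate}
The elements of $P_k$ are multiples of $m$. By \eqref{eq:sizes} they lie within $\delta N$ of $N/t$. We record one consequence of changes 2 and 3 and of isolation.

\medskip\noindent
$(*)$\quad If a representation of an integer $n\equiv\sigma_k$ with $n\le HN$ has a multiset of residues other than $E_k$ and $E_k'$, then each of its entries is at most $\ell$ or lies in $P_k$.

\begin{lemma}\label{lem:critical}
Let $1\le i\le b$ and $s\in J_k$. In every representation of $w_i+s$ by $A$, exactly $t$ entries lie in $P_k$. The other $j$ entries have as their residues the elements of $F_k$, and their sum is $s+\xi$ for some term $\xi$ of $T_i$.
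\end{lemma}

\begin{proof}
We have $N\le w_i+s\le(1+\delta)N$. If the residues form $E_k$, then all entries are less than $N/h$, which is impossible.

Suppose the residues form $E'_k$. If some entry is at most $\ell$, then the sum is at most $\ell+(h-1)(N/h+3\delta N)<N$. So all entries are retained integers. If $x$ is the entry with residue $e_h$, the sum is within $(h-1)\mu$ of $x+(h-1)N/h$. So the sum is not in $C_k$, a contradiction.

Thus $(*)$ applies. By size, exactly $t$ entries lie in $P_k$, and their sum lies in $(N-q/2,N+q/2]$. This sum must be one of the $v_r$. That is clear for $t=1$. For $t=2$ it follows from
\[
y_r+y_{r'}\ge N+2q,\qquad z_r+z_{r'}\le N-q,\qquad y_r+z_{r'}=v_{r'}+(r-r')q .
\]
Write the sum as $w_{i'}-\xi$, where $\xi$ is a term of $T_{i'}$. The other entries then have sum $3h\ell(i-i')+s+\xi$, which must lie in $[0,j\ell]$. As $0\le s+\xi\le(j+1)\ell$, this forces $i'=i$. Their residues sum to $\sigma_k$, so they form $F_k$.
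\end{proof}

\subsection{Counting representations}

We use a simple observation. Let $2\le p\le h$, let $a_1,\dots,a_p$ be distinct residues with sum $n\bmod m$, and let $c_1,\dots,c_p$ be real numbers with sum $n$. Suppose $A$ contains all integers with residue $a_i$ within distance $\varrho$ of the centre $c_i$, for each $i$, where the radius $\varrho$ is large. Then $n$ has $\gg\varrho^{p-1}$ representations as a sum of $p$ of these integers: choose the first $p-1$ within $\varrho/p$ of their centres. Among them are $\gg\varrho$ pairwise disjoint ones, obtained by moving in steps $(m,\dots,m,-(p-1)m)$.

A large integer $n$ \emph{belongs to stage $k$} if $H^2N_{k-1}<n\le H^2N_k$. Choose a $\sigma_k$-isolated set $E(n)$ with sum $n\bmod m$, taking $E(n)=E_k$ if $n\equiv\sigma_k$. If $n\not\equiv\sigma_k$, then $E(n)\cap Y_k=\emptyset$. Hence the following holds.

\medskip\noindent
$(**)$\quad The set $A$ contains every integer in $(HN_{k-1},\ell_{k+1}]$ with residue in $E(n)$, except that when $n\equiv\sigma_k$ it omits those in $[N/h,(1+\delta)N]$.

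\medskip
There are four possibilities for $n$.

\begin{enumerate}
\item Suppose $n\not\equiv\sigma_k$, or $n<(1-2\delta)N$, or $n>2hN$. Use $E(n)$, with all centres $n/h$ and radius $\delta n/h$. By $(**)$ we get $r_h(A,n)\gg n^{h-1}$ and $f_h(A,n)\gg n$.

\item Suppose $n\equiv\sigma_k$ and $(1+2\delta)N<n\le2hN$. Use $E_k$, with $h-1$ centres equal to $\delta N/(2h)$ and radius $\delta N/(4h)$. The last centre exceeds $(1+3\delta/2)N$, so $(**)$ gives the same bounds.

\item Suppose $n\equiv\sigma_k$, $|n-N|\le2\delta N$, and $n$ is at distance more than $2h\mu$ from $C_k$. Use the retained integers, with the first $h-1$ centres equal to $N/h$ and radius $\mu$. We get $r_h(A,n)\gg\mu^{h-1}$ and $f_h(A,n)\gg\mu$.

\item Suppose $n\equiv\sigma_k$ and $|n-w_i-s|\le2h\mu$ for some $i$ and some $s\in J_k$. For each term $\xi$ of $T_i$ write $n=(w_i-\xi)+s'$. Then $s'\equiv\sigma_k$ and $|s'-s|\le3h\mu$. By \eqref{eq:J}, the set $A\cap[1,\ell]$ contains every integer within $\mu$ of $s'/j$ with residue in $F_k$.

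In Case I this gives $\gg\mu^{h-2}$ representations of $s'$ by $h-1$ elements, and $w_1\in A$. In Case II it gives $\gg\mu$ disjoint representations of $s'$ by $h-2\ge2$ elements; we combine them with the $\mu$ disjoint pairs $(y_r,z_r)$ of sum $w_1$. In Case III the $g$ values of $s'$ are distinct elements of $A\cap[1,\ell]$, and each has its own pair $(y_r,z_r)$.
\end{enumerate}
In the last two possibilities $n\asymp N$. So for all large $n$ we have $r_h(A,n)\gg n^{h-2}$ in Case I, $f_h(A,n)\ge n^{c_h}$ in Case II, and $f_3(A,n)\ge\exp((\log n)^{1/13})$ in Case III.

\subsection{No subbasis is minimal}

Let $D\subseteq A$ be a basis of order $h$. Then $C_k\subseteq hD$ for all large $k$. By Lemma~\ref{lem:critical}, $D$ contains a special element $a$, and the following holds for all large $k$.

\medskip\noindent
$(\dagger)$\quad For every $s\in J_k$ and $1\le i\le b_k$ there is a term $\xi$ of $T_i$ such that $s+\xi$ is a sum of $j$ elements of $D$ whose residues form $F_k$.

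\medskip\noindent
In particular, for every residue $r$ lying in an isolated set we can fix $d_r\in D$ with $d_r\equiv r$. Since $a\equiv0$, none of the $d_r$ and none of the summands in $(\dagger)$ equals $a$.

We show that $D\setminus\{a\}$ is a basis. Let $u$ be large, and let it belong to stage $k$. We may assume that some representation of $u$ by $D$ uses $a$.

Suppose first that $u\equiv\sigma_k$ and $u\le HN$. That representation has a zero residue, so $(*)$ applies. By \eqref{eq:zeros}, and because $a\notin P_k$, at most $t-1$ of its entries lie in $P_k$. Therefore
\begin{equation}\label{eq:small}
u\le\big(\tfrac{t-1}2+2\delta\big)N .
\end{equation}
Put $\nu=h$ if $t=2$ and $h\le4$, and put $\nu=j$ otherwise. In every case \eqref{eq:small} gives $u/\nu\le0.9N/h$; for $t=2$ and $h\ge5$ this uses $h/(h-2)\le5/3$. If instead $u>HN$, then $u/\nu>10N$.

So, whether or not $u\equiv\sigma_k$, property $(**)$ shows that $A\cap[1,\ell_{k+1}]$ contains every integer in $[0.95u/\nu,1.05u/\nu]$ with residue in $E(u)$.

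Let $F$ be any $j$-element subset of $E(u)$. Then $F=F_{k'}$ for some $k'$ with $k<k'\le k+\omega$, and $4h\mu_{k'}\le4h\ell_{k-2}\le0.01u/\nu$. By \eqref{eq:J},
\begin{equation}\label{eq:forced}
J_{k'}\text{ contains every }s\equiv\sum_{r\in F}r\ \text{ with }\ |s/j-u/\nu|\le0.01u/\nu .
\end{equation}

\emph{Cases I and II.} All terms $\xi$ are zero. By $(\dagger)$, every $s$ as in \eqref{eq:forced} lies in $j(D\setminus\{a\})$. If $\nu=j$, take any $F$ and put $s=u-\sum_{r\in E(u)\setminus F}d_r$. This shows that $u\in h(D\setminus\{a\})$. Otherwise $h=\nu=4$ and $j=2$. Split $E(u)$ into two pairs, and write $u=s+s'$, where $s,s'=u/2+O(1)$ are congruent to the sums of the two pairs. Again $u\in h(D\setminus\{a\})$.

\emph{Case III.} Here $j=1$ and $\nu=3$. Write $u=c_1+c_2+c_3$, where the integers $c_i=u/3+O(1)$ have as their residues the elements of $E(u)$. Put
\[
D_i=\{x\in\Z:c_i+mx\in D\},\qquad M=b_k,\qquad L=g_{k+\omega}.
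\]
We have $M=o(u)$, and $b_{k'}\ge M$ and $g_{k'}\le L$ for $k<k'\le k+\omega$. By \eqref{eq:forced} and $(\dagger)$, each $D_i$ meets every $L$-term progression in $[-2M,2M]$ with common difference in $[1,M]$. In particular $X=D_1\cap[1,M]$ and $Y=D_2\cap[1,M]$ each have at least $M/(2L)$ elements.

Since $\log M\gg\log N_k$ and $\log L\ll(\log N_k)^{1/13}$, Lemma~\ref{lem:AP} gives a nonconstant $L$-term progression in $X+Y$. Its common difference is at most $M$, so its negative meets $D_3$. Thus there are $x_i\in D_i$ with $x_1+x_2+x_3=0$, and
\[
u=\sum_{i=1}^3(c_i+mx_i)\in3(D\setminus\{a\}).
\]

In every case $D\setminus\{a\}$ is a basis of order $h$, so $D$ is not minimal. This completes the proofs of Theorems~\ref{thm1} and~\ref{thm2}.\qed

\section{Remaining questions}

Theorem~\ref{thm1} determines the exponent but leaves a factor $n^{o(1)}$. Does $r_h(A,n)\ge C_hn^{h-2}\log n$ suffice, as it does for $h=2$? For disjoint representations, the exact power of $\log n$ in the exponent for $h=3$ remains open. So does the question whether $f_h(A,n)\ge n^{1-\varepsilon}$ suffices for some $\varepsilon=\varepsilon(h)>0$ when $h\ge4$.

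\end{document}
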